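\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\WR}{\mathsf{WReach}}
\newcommand{\lev}{\mathsf{level}}
\newcommand{\hubs}{\mathsf{hubs}}
\newcommand{\sub}{\subseteq}

\title{Diameter Approximation at the Speed of Broadcast\\ in Minor-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

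\begin{document}
\maketitle

\begin{abstract}
In the CONGEST model, a network needs a near-linear number of rounds to approximate
its own diameter within a factor below $3/2$, even if it is sparse.
For weighted planar networks of hop diameter $D$, Li and Parter gave a
$(1+\eps)$-approximation in $\tOh(D^3)+D^2\cdot\poly(\log n/\eps)$ rounds.
Their algorithm relies on a planar embedding, and its dependence on $D$ is far from
the lower bound $\Omega(D)$.

We close this gap, up to a factor polynomial in $\log n/\eps$, for every class of
networks excluding a minor. In a $K_h$-minor-free network, with high probability:
\begin{itemize}
\item every vertex learns $(1+\eps)$-approximations of its weighted eccentricity, the
diameter, and the radius in $D\cdot(\log n/\eps)^{\Oh(h^2)}$ rounds,
\item in the unweighted case, it learns these values exactly in
$(D\log n)^{\Oh(h^2)}$ rounds.
\end{itemize}
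Both results follow from an algorithm that lets all vertices simultaneously sum input
values over approximate balls around them. We build on W{\l}odarczyk's sequential
approach, which combines the structure of a cluster graph with VC set systems.
\end{abstract}

\section{Introduction}

In the CONGEST model, the vertices of a connected $n$-vertex graph $G$ communicate in
synchronous rounds, sending $\Oh(\log n)$ bits over each edge per round. The edges
have positive weights, which define a metric $d_G$ but do not affect communication.
The \emph{eccentricity} $\ecc_G(v)$ is the distance from $v$ to a farthest vertex.
The largest eccentricity is the \emph{diameter} and the smallest is the
\emph{radius}. The natural benchmark for computing them is the \emph{hop diameter}
$D$, that is, the diameter with the weights ignored. This is the time needed to
broadcast a single message.

General networks cannot come close to this benchmark. Computing the diameter takes
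$\tilde\Omega(n)$ rounds\footnote{We treat $h$ as a constant, and $\tOh$,
$\tilde\Omega$ hide factors polylogarithmic in $n$. In exponents written as $\Oh(h)$
or $\Oh(h^2)$, the hidden constant is absolute.} already for constant
$D$~\cite{FHW12}, and a near-linear bound persists for sparse networks and any
approximation factor below $3/2$~\cite{ACK16}. Li and Parter~\cite{LP19} showed that
planar networks behave differently. They compute the unweighted diameter in
$\tOh(D^5)$ rounds, and a $(1+\eps)$-approximation of the weighted diameter in
$\tOh(D^3)+D^2\cdot\poly(\log n/\eps)$ rounds.

This leaves two questions. \emph{Can the dependence on $D$ in the approximation be
made linear? Does excluding a minor suffice in place of planarity?} Approximate
distances from a single source can be found in $\tOh(D/\eps^2)$ rounds in every
minor-free network~\cite{RGHZL22}, but this determines the diameter only within a
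factor of about two. For a $(1+\eps)$-approximation in general minor-free networks,
we know of no earlier bound better than the $\Oh(n)$ rounds needed to collect the
entire graph.

\subparagraph{Cluster graphs and core-sets.}
Our starting point is the sequential algorithm of W{\l}odarczyk~\cite{Wlo25} for
graphs excluding an apex minor, which needs neither an embedding nor shortest path
separators. It cuts a shortest-path tree into clusters of small radius and contracts
them. The resulting \emph{cluster graph} is a minor of the input and has small
diameter, so the local treewidth property bounds its treewidth. At a small additive
cost, all paths can then be rerouted through the centers of the clusters in a few
bags. Finally, a bound on VC dimension~\cite{LP19,LW24} shows that the vertices form
only polynomially many patterns of approximate distances to these centers. Hence
every subgraph can be summarized by a small \emph{core-set}.

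\subparagraph{Obstacles in a network.}
The two ends of this scheme suit distributed computation well. A cluster can act as a
single processor, and a small table of patterns is cheap to broadcast. The difficulty
lies in the tree decomposition between them. In a general minor-free graph, the
cluster graph may have large treewidth; consider a grid with an apex. Minor-free
graphs do have polynomial weak coloring numbers~\cite{HOQRS17}, but the vertex order
witnessing this comes from a sequential construction. Moreover, a tree decomposition
tells us which bag is responsible for a given pair of vertices. A vertex order yields
overlapping regions instead, and inclusion--exclusion over them is too expensive.

{\bf We show that the cluster graph can be peeled in only $\Oh(\log n)$ locally
sparse batches, and that these batches can replace the tree decomposition in the
core-set argument.}

\subsection{Our contribution}

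Throughout, the weights are integers in $[1,n^{\Oh(1)}]$ and $\eps\in(0,1]$. Our
algorithms are randomized and succeed with high probability (w.h.p.), meaning at least
$1-n^{-c}$ for any prescribed constant $c$. The main result answers both questions.

\begin{theorem}\label{thm:ecc}
Let $G$ be an edge-weighted $K_h$-minor-free network of hop diameter $D$. There is a
CONGEST algorithm that runs in $D\cdot(\log n/\eps)^{\Oh(h^2)}$ rounds, after which
w.h.p.\ every vertex $v$ knows $\ecc_G(v)$, the diameter, and the radius within
factor $(1+\eps)$.
\end{theorem}

For $\eps\ge 1/\poly(\log n)$ this takes $\tOh(D)$ rounds, which is new already for
planar networks. It is optimal up to polylogarithmic factors: on a path, one endpoint
needs $\Omega(D)$ rounds to learn anything about the weight of the last edge.

We derive Theorem~\ref{thm:ecc} from a more general statement. Let $B_G(v,R)$ be the
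set of vertices at distance at most $R$ from $v$.

\begin{theorem}\label{thm:sums}
Let $G$ be as above, let $R\le n^{\Oh(1)}$ be a positive integer, and suppose each
vertex $u$ holds an integer $x_u$ of $\Oh(\log n)$ bits. In
$D\cdot(\log n/\eps)^{\Oh(h^2)}$ rounds, w.h.p.\ every vertex $v$ learns the exact
value of $\sum_{u\in U_v}x_u$ for some set $U_v$ satisfying
\[ B_G(v,R)\sub U_v\sub B_G(v,(1+\eps)R). \]
\end{theorem}

It matters that the sum is exact, because a single vertex missing from a ball can
determine an eccentricity. Since the dependence on $1/\eps$ is polynomial, we also get
exact answers in unweighted networks.

\begin{corollary}\label{cor:exact}
In an unweighted $K_h$-minor-free network, in $(D\log n)^{\Oh(h^2)}$ rounds w.h.p.\
every vertex learns how many vertices lie at each distance from it. In particular,
all eccentricities, the diameter, the radius, and the sum of all pairwise distances
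can be computed exactly in this time.
\end{corollary}

For the planar diameter, this exponent is worse than that of~\cite{LP19}. The point of
the corollary is that a bound polynomial in $D$ and $\log n$ holds for every excluded
minor.

From~\cite{Wlo25} we take the overall scheme: contract clusters, apply a structural
theorem to the cluster graph, reroute paths through centers, and use approximate
distances to compress vertices into few patterns. We add two ingredients. The first is
a peeling procedure (Lemma~\ref{lem:peel}) that uses a good vertex order only in its
analysis. The second is a rule that assigns each pair of nearby vertices to exactly
one region (Claim~\ref{claim:first}).

\subsection{Related Work}

Distributed distance labels are known for networks of small treewidth~\cite{IKNS22}
and for directed planar networks~\cite{LTY26}. The latter were recently used to
compute exact planar shortest paths in $\tOh(D)$ rounds~\cite{Sen26}. Path separators
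have been used to build routing schemes and low-diameter decompositions in a
distributed manner~\cite{DGHSW23,DGHSW25}. We construct labels as well, but only as a
tool. Labels answer a query about a given pair, whereas an eccentricity is a maximum
over $n$ pairs whose labels cannot all be sent to one vertex. In the sequential
setting, near-linear diameter approximation has recently been extended to planar
digraphs~\cite{AKMR26}.

Partitions in which short paths cross few clusters are studied in~\cite{CCLMST24}, and
weak coloring numbers of cluster graphs in~\cite{BP25}. Our partition comes from the
random shifts of Miller, Peng, and Xu~\cite{MPX13}. Vertex orders for a constant radius
have been used in distributed domination~\cite{AORS18}, but we need polynomial
dependence on a growing radius. The voting argument in Claim~\ref{claim:drop} adapts
one used for distributed covering problems~\cite{JRS02,CD18}.

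\subsection{Organization of the Paper}

Section~\ref{sec:prelim} states the results that we use as black boxes. We construct
the cluster graph in Section~\ref{sec:cluster} and peel it in Section~\ref{sec:peel}.
Section~\ref{sec:hubs} turns the batches into hubs and distance labels, and
Section~\ref{sec:sums} proves the results announced above. Two routine proofs, marked
with $(\bigstar)$, are deferred to Appendix~\ref{app:missing}.

\section{Preliminaries}\label{sec:prelim}

We assume that $n\ge2$ and $h\ge4$, and that the vertices have distinct
$\Oh(\log n)$-bit identifiers and know $n$, $h$, $\eps$, and a bound $W=n^{\Oh(1)}$ on
the weights. Attaching pendant vertices preserves $K_h$-minor-freeness. Since $G$ has
$\Oh(n)$ edges, every vertex can learn all of $G$ in $\Oh(n)$ rounds. We may therefore
assume that each accuracy parameter is the reciprocal of an integer bounded by
$n^{\Oh(1)}$. All lengths below are then rationals with a common denominator
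$n^{\Oh(1)}$. A \emph{word} has $\Oh(\log n)$ bits. We fix
\[ L=\lceil\log_2 n\rceil+1. \]

\subparagraph{Distributed primitives.}
A family of \emph{parts} consists of disjoint vertex sets, each inducing a connected
subgraph, such that every vertex knows the identifier of its part, if it has one.

\begin{theorem}[\cite{GH21}]\label{thm:agg}
Consider a family of parts in a $K_h$-minor-free network, where each vertex holds a
one-word integer. In $\tOh(D)$ rounds, every vertex can learn the minimum and the sum
of the integers in its part.
\end{theorem}

We call this an \emph{aggregation}. It can be used to list items as follows.

\begin{observation}\label{obs:list}
Suppose the vertices hold items, each with a key of $b$ words and an integer value, and
each part contains at most $m$ distinct keys. After $\Oh(mb)$ aggregations, every vertex
knows all keys in its part and the total value of each key.
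\end{observation}
\begin{proof}
Find the lexicographically smallest unlisted key word by word, sum its values, and
repeat.
\end{proof}

\begin{theorem}[\cite{RGHZL22}]\label{thm:sssp}
Given a nonempty set $S$ of vertices in an edge-weighted $K_h$-minor-free network $G$,
in $\tOh(D/\eps^2)$ rounds one can compute a spanning forest with root set $S$, in
which the path from each vertex $v$ to its root has length at most
$(1+\eps)\cdot d_G(v,S)$. Every vertex learns its root and this length.
\end{theorem}

\subparagraph{Weak reachability.}
Let $\prec$ be a linear order on the nodes of an unweighted graph. The set
$\WR_\rho(u)$ consists of all nodes $z$ for which there is a $(u,z)$-path with at most
$\rho$ edges on which $z$ is $\prec$-smallest. Note that $u\in\WR_\rho(u)$.

\begin{theorem}[\cite{HOQRS17}]\label{thm:wcol}
Every $K_h$-minor-free graph has an order in which, for all $u$ and $\rho\ge1$,
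\[ |\WR_\rho(u)|\le\binom{\rho+h-2}{h-2}(h-3)(2\rho+1). \]
\end{theorem}

\subparagraph{Distance patterns.}
The balls of an edge-weighted $K_h$-minor-free graph form a set system of VC dimension
at most $h-1$~\cite{CEV07,LW24}. By the Sauer--Shelah lemma~\cite{Sau72}, they have at
most $(p+1)^{h-1}$ distinct intersections with any set of $p$ vertices. The following
consequence is our version of the core-set bound of~\cite{LP19,Wlo25}.

\begin{lemma}\label{lem:patterns}
Let $Y$ be a finite set of pairs $(c,t)$ with $c\in V(G)$ and rational $t\ge0$. As $u$
ranges over $V(G)$, there are at most $(|Y|+1)^{h-1}$ distinct sets
$\{(c,t)\in Y\colon d_G(u,c)\le t\}$.
\end{lemma}
\begin{proof}
Take an integer $t^*$ larger than every $t$ appearing in $Y$. For each $(c,t)\in Y$,
attach a pendant vertex to $c$ by an edge of weight $t^*-t$. This vertex lies in the
ball of radius $t^*$ around $u$ if and only if $d_G(u,c)\le t$.
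\end{proof}

\section{Clustering with Few Crossings}\label{sec:cluster}

As in~\cite{Wlo25}, a \emph{$\delta$-radius clustering} is a partition of $V(G)$ into
clusters $C_i$ with centers $c_i\in C_i$, such that every vertex of $C_i$ is within
distance $\delta$ from $c_i$ in $G[C_i]$. Contracting the clusters yields the
unweighted \emph{cluster graph} $\Gamma$, which is $K_h$-minor-free. We speak of
\emph{vertices} of $G$ and \emph{nodes} of $\Gamma$. The length of a walk $Q$ in $G$ is
denoted by $|Q|$.

\begin{observation}[cf.~\cite{Wlo25}]\label{obs:reroute}
If a $(u,v)$-walk $Q$ meets $C_i$, then $G[V(Q)\cup C_i]$ contains a $(u,v)$-walk
through $c_i$ of length at most $|Q|+2\delta$.
\end{observation}
\begin{proof}
At a vertex of $Q$ in $C_i$, make a detour to $c_i$ and back inside $G[C_i]$.
\end{proof}

The clustering in~\cite{Wlo25} bounds the diameter of $\Gamma$. We need the stronger
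property that \emph{every} short walk meets few clusters.

\begin{lemma}[$\bigstar$]\label{lem:cluster}
Given $\Lambda\ge\delta>0$, in $\tOh(D)$ rounds one can compute a $\delta$-radius
clustering such that w.h.p.\ every walk of length at most $\Lambda$ meets at most
$r=\Oh((\Lambda/\delta)\log^2 n)$ clusters.
\end{lemma}

The clusters are the trees of an approximate shortest-path forest in which every vertex
is a source with a random head start. The error of Theorem~\ref{thm:sssp} is harmless
because it can be made comparable to a typical head start.

\subparagraph{Computing on the cluster graph.}
The state of a node is stored at all vertices of its cluster, and its random choices
are made by the center. A \emph{step} on $\Gamma$ is one of two operations.
\begin{enumerate}
\item Each node shows $\Oh(1)$ words to its neighbors. It then learns the minimum, over
its neighbors, of a function of its own state and the words they showed.
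\item Each node sends a number to one chosen neighbor, and learns the sum of the
numbers it receives.
\end{enumerate}
A step takes $\Oh(1)$ aggregations and exchanges along the edges of $G$, hence
$\tOh(D)$ rounds. In the second operation, the sender first selects a single edge of
$G$ to carry the number. In $\rho$ steps, every node can learn the minimum of some
value over its ball of radius $\rho$. The same holds in any induced subgraph of
$\Gamma$.

\section{Peeling the Cluster Graph}\label{sec:peel}

We now delete the nodes of $\Gamma$ in $L$ batches, each sparse in the graph from which
it is deleted. It will be essential that the number of batches does not depend on the
radius $s$.

\begin{lemma}\label{lem:peel}
Given an integer $s\ge1$, in $(s\log n)^{\Oh(h)}$ steps one can partition $V(\Gamma)$
into $Z_1,\dots,Z_L$ so that w.h.p.\ the following holds, with
$q=(s\log n)^{\Oh(h)}$. For each $j$, every ball of radius $s$ in the graph
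$\Gamma_j=\Gamma-(Z_1\cup\dots\cup Z_{j-1})$ contains at most $q$ nodes of $Z_j$.
\end{lemma}
\begin{proof}
Let $\rho_j=(L-j+1)s$ and $M_j=2^{L-j}$. We maintain the invariant
\begin{equation}\label{eq:inv}
\text{every ball of radius $\rho_j$ in $\Gamma_j$ has at most $M_j$ nodes.}
\end{equation}
It holds for $j=1$ because $M_1\ge n$. For $j=L$ it says that every ball of radius $s$
is a singleton, so we can take $Z_L=V(\Gamma_L)$.

Let $w=(s\log n)^{\Oh(h)}$ be the bound of Theorem~\ref{thm:wcol} for radius $\rho_1$,
and let $\tau=w(\rho_1+1)$. We fix an order $\prec$ of $V(\Gamma)$ attaining this bound
and write $\WR(u)$ for $\WR_{\rho_1}(u)$, always taken in $\Gamma$. The algorithm knows
$w$ but not $\prec$.

\subparagraph{The procedure.}
Fix $j<L$ and write $\rho=\rho_{j+1}=\rho_j-s$ and $M=M_j\ge2$. We work with a current
graph $\Gamma'$, initially $\Gamma_j$, and a set $A\sub V(\Gamma')$ of \emph{active}
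nodes, initially all of them. Unless stated otherwise, distances and balls refer to
$\Gamma'$.

For nodes $u,x$ at distance at most $\rho$, define the \emph{canonical walk}
$y_\rho,y_{\rho-1},\dots,y_0$ from $u$ to $x$ as follows. We set $y_\rho=u$, and let
$y_{i-1}$ be the node of smallest identifier in the closed neighborhood of $y_i$ among
those within distance $i-1$ from $x$. The walk may stay in place, and it ends at
$y_0=x$.

We perform $T=\Theta(w\log n)$ iterations, each with three stages.
\begin{enumerate}
\item \emph{Test.} Every active node $x$ estimates $|B(x,\rho)|$. It stays active if
this size is at least $M/2$, and becomes inactive if it is at most $M/4$. In between,
either outcome is allowed.
\item \emph{Vote.} The active nodes are ranked uniformly at random. Every node $u$ with
an active node in $B(u,\rho)$ \emph{votes} for the first-ranked such node $x$, by
sending a token along the canonical walk from $u$ to $x$.
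\item \emph{Delete.} If, for some $i$, at least $M/(64\tau)$ tokens have $y_i=z$, then
$z$ is removed from $\Gamma'$ and $A$ and added to $Z_j$.
\end{enumerate}

\begin{claim}[$\bigstar$]\label{claim:implement}
An iteration can be carried out w.h.p.\ in $\Oh(\rho\log n)$ steps.
\end{claim}

This gives the claimed number of steps. Next, we check that the batch is sparse.

\begin{claim}\label{claim:sparse}
Every ball of radius $s$ in $\Gamma_j$ contains at most $64\tau(\rho+1)T$ nodes of
$Z_j$.
\end{claim}
\begin{claimproof}
Consider the ball around a node $y$, and fix an iteration and an index $i$. A token
with $y_i\in B_{\Gamma_j}(y,s)$ originates in $B_{\Gamma_j}(y,s+\rho)$, because
$\Gamma'$ is a subgraph of $\Gamma_j$. By~\eqref{eq:inv}, there are at most $M$ such
tokens. Hence at most $64\tau$ nodes of the ball meet the deletion threshold for this
iteration and index.
\end{claimproof}

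\subparagraph{Progress.}
It remains to show that w.h.p.\ no active node is left at the end. For
$u\in V(\Gamma')$, let
\[ A_u=A\cap B(u,\rho),\qquad a(u)=|A_u|,\qquad \omega(u)=|\WR(u)\cap V(\Gamma')|. \]
We use the potential $\Phi=\sum_{u\in V(\Gamma')}a(u)\,\omega(u)$. The numbers $a(u)$
and $\omega(u)$ never increase. Since $1\le\omega(u)\le\min(w,n)$, we have
$\Phi\le n^3$, and $\Phi=0$ if and only if $A=\emptyset$.

\begin{claim}\label{claim:drop}
After a correct test, the remaining two stages decrease $\Phi$ by at least
$\Phi/(12w)$ in expectation.
\end{claim}
\begin{claimproof}
Fix $x\in A$ and let $n_x=|B(x,\rho)|$, so that $n_x>M/4$. For $u\in B(x,\rho)$, let
$z$ be the $\prec$-smallest node on the canonical walk from $u$ to $x$, and let $i$ be
the smallest index with $y_i=z$. We call $(z,i)$ the \emph{type} of $u$ with respect to
$x$. It does not depend on the ranking, and $z\in\WR(u)\cap\WR(x)$. Thus $B(x,\rho)$
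splits into at most $\tau$ groups by type. Call a group \emph{large} if it has at least
$n_x/(2\tau)$ nodes. The large groups together contain at least $n_x/2$ nodes.

Sort a large group of size $g$ by nondecreasing $a(\cdot)$. Its first $\lceil g/2\rceil$
nodes form its \emph{lower half}, and its last $\lceil g/2\rceil$ nodes form its
\emph{upper half}. We call the pair $(x,u)$ \emph{good} if $u$ lies in the upper half of
a large group of $x$. Each $x$ is in at least $n_x/4$ good pairs, so the number $N$ of
good pairs satisfies
\[ N\ \ge\ \frac14\sum_{x\in A}n_x\ =\ \frac14\sum_u a(u)\ \ge\ \frac{\Phi}{4w}. \]

Consider a good pair $(x,u)$, with type $(z,i)$ and group size $g$, and condition on $u$
voting for $x$. A node $u'$ in the lower half of this group has $a(u')\le a(u)$. It
therefore votes for $x$ with conditional probability
\[ \frac{|A_u|}{|A_u\cup A_{u'}|}\ \ge\ \frac12. \]
So at least half of the lower half votes for $x$ in expectation. Consequently, with
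probability at least $1/3$, at least a quarter of it does. All these tokens have
$y_i=z$, and their number is at least
\[ \frac g8\ \ge\ \frac{n_x}{16\tau}\ \ge\ \frac{M}{64\tau}. \]
Then $z$ is deleted. As $z\in\WR(u)$, the term of $u$ in $\Phi$ drops by at least
$a(u)$.

The node $u$ votes for each $x\in A_u$ with probability $1/a(u)$, and these events are
disjoint. Hence each good pair $(x,u)$ contributes at least
$\frac1{a(u)}\cdot\frac13\cdot a(u)=\frac13$ to the expected decrease. The total is at
least $N/3\ge\Phi/(12w)$.
\end{claimproof}

For the analysis, set $\Phi$ to zero if the implementation of some iteration fails,
which w.h.p.\ never happens. After $T$ iterations we have
$\mathbb{E}[\Phi]\le n^3(1-\frac1{12w})^T$. By Markov's inequality, w.h.p.\
$A=\emptyset$. Every surviving node then became inactive at a moment when its ball of
radius $\rho$ had fewer than $M/2$ nodes, and balls only shrink. This
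proves~\eqref{eq:inv} for $j+1$. The lemma follows from Claim~\ref{claim:sparse} with
$q=64\tau(\rho_1+1)T$.
\end{proof}

\section{Building Hubs and Labels}\label{sec:hubs}

The next definition collects all that we need from the previous two sections.

\begin{definition}\label{def:hubs}
A \emph{$(\Lambda,\delta)$-hub system of width $k$} is a $\delta$-radius clustering in
which each cluster $i$ has a number $\lev(i)\in\{1,\dots,L\}$ and a \emph{territory}
$X_i\supseteq C_i$ inducing a connected subgraph, subject to three conditions.
\begin{enumerate}
\item[(H1)] A walk of length at most $\Lambda$ that meets $C_i$ and no cluster of a
smaller level is contained in $X_i$.
\item[(H2)] The clusters are colored with $k$ colors so that territories of the same
color are disjoint.
\item[(H3)] For each $i$, the set
$S_i=\{i'\colon \lev(i')\le\lev(i),\ X_{i'}\cap X_i\ne\emptyset\}$ has at most $k$
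elements.
\end{enumerate}
We write $\hubs(v)=\{i\colon v\in X_i\}$. By (H2), $|\hubs(v)|\le k$.
\end{definition}

\begin{lemma}\label{lem:hubs}
Given $\Lambda\ge\delta>0$, one can w.h.p.\ compute a $(\Lambda,\delta)$-hub system of
width $k=((\Lambda/\delta)\log n)^{\Oh(h)}$ in
$D\cdot((\Lambda/\delta)\log n)^{\Oh(h)}$ rounds. Each vertex learns its hubs, together
with their levels and colors.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cluster}, and then Lemma~\ref{lem:peel} with $s=2r$. For
$i\in Z_j$, set $\lev(i)=j$ and let $X_i$ be the union of the clusters in
$B_{\Gamma_j}(i,r)$. This set induces a connected subgraph.

A walk as in (H1) meets at most $r$ clusters. They induce a connected subgraph of
$\Gamma_j$ containing $i$, so all of them lie in $B_{\Gamma_j}(i,r)$.

For (H3), let $i'\in S_i$ have level $j'\le j$. Since $\Gamma_j$ is a subgraph of
$\Gamma_{j'}$, we have $i'\in B_{\Gamma_{j'}}(i,2r)$. There are at most $q$ such nodes
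for each $j'$, hence $|S_i|\le qL$.

For (H2), we color each batch $Z_j$ with its own colors. In one trial, the uncolored
nodes of $Z_j$ are ranked at random. A node receives the color of this trial if it is
ranked first among those within distance $2r$ from it in $\Gamma_j$. This happens with
probability at least $1/q$, so $\Oh(q\log n)$ trials suffice w.h.p. Nodes of the same
color are at distance more than $2r$ in $\Gamma_j$, so their territories are disjoint.
For each color, $r$ further steps spread the identifiers of the hubs over their
territories.
\end{proof}

The territories of one color form a family of parts. By going through the colors, we
can thus perform an aggregation in all territories in $\tOh(kD)$ rounds.

\begin{lemma}\label{lem:labels}
In $D\cdot(\log n/\eps)^{\Oh(h)}$ rounds, every vertex can compute a label of
$(\log n/\eps)^{\Oh(h)}$ words such that w.h.p.\ the labels of any two vertices $u,v$
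determine a number in $[d_G(u,v),\,(1+\eps)\cdot d_G(u,v)]$.
\end{lemma}
\begin{proof}
For each power of two $R\in[1,2nW]$, build an $(R,\eps R/16)$-hub system. For each of
its colors, apply Theorem~\ref{thm:sssp} with accuracy $\eps/4$, using the centers of
this color as sources. In this call, every edge that is not inside a territory of this
color gets weight $3nW$. The forest path from a vertex $v\in X_i$ then has length at
most $(1+\eps/4)\cdot d_{G[X_i]}(v,c_i)<3nW$. It therefore stays in $X_i$ and ends at
$c_i$. Denote its length by $f_i(v)$.

The label of $v$ contains its identifier and the values $f_i(v)$ for all scales and all
$i\in\hubs(v)$. For $u\ne v$, we return the minimum of $f_i(u)+f_i(v)$ over their common
hubs. This is the length of a $(u,v)$-walk, so it is at least $d=d_G(u,v)$.

For the upper bound, take the scale with $R/2<d\le R$. Let $i$ be a cluster of the
smallest level met by a shortest $(u,v)$-path. By (H1), this path lies in $X_i$.
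Observation~\ref{obs:reroute} gives
\[ f_i(u)+f_i(v)\le(1+\eps/4)(d+\eps R/8)\le(1+\eps/4)^2\,d\le(1+\eps)\,d. \qedhere \]
\end{proof}

\section{Summing over Balls}\label{sec:sums}

Each hub will publish a table of the distance patterns that occur in its territory, and
a vertex $v$ will add up selected rows from the tables of its hubs. To ensure that no
vertex $u$ is counted twice, we count it only at the first hub that offers a short
$(u,v)$-route. The danger is that $u$ might lie outside the territory of that hub. We
prevent this by letting hubs of smaller levels accept slightly longer routes. The slack
accumulates once per level, which is why $L$ must be independent of the cluster radius.

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Let $\delta=\eps R/(4L)$. We build a $(2R,\delta)$-hub system using
Lemma~\ref{lem:hubs}; its width is $k=(\log n/\eps)^{\Oh(h)}$. Set
\[ m=k^2+1,\qquad \gamma=\delta/m,\qquad \eps'=\frac{\gamma}{4R}=\frac{\eps}{16Lm}, \]
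and compute the labels of Lemma~\ref{lem:labels} with accuracy $\eps'$.

Every center $c_i$ sends its label to all of $X_i$. By (H3) and
Observation~\ref{obs:list}, all vertices of $X_i$ can then learn the set $S_i$ and the
labels of the centers $c_{i'}$ for $i'\in S_i$. Thus a vertex $u$ can estimate, within
factor $1+\eps'$, its distance to the center of every cluster in
\[ S(u)=\bigcup_{i\in\hubs(u)}S_i. \]
Note that $\hubs(u)\sub S(u)$ and $|S(u)|\le k^2$.

\subparagraph{Rounding.}
Lemma~\ref{lem:patterns} concerns true distances, and rounding our estimates naively
could create many spurious patterns. We therefore let each vertex $u$ choose its own
\emph{offset} $o(u)\in\{0,\gamma,\dots,(m-1)\gamma\}$. For every cluster $i$, define
$g_i(u)$ as the smallest $t\in o(u)+\delta\mathbb{Z}$ with $d_G(u,c_i)\le t\le2R$, and
as $\infty$ if there is no such $t$.

\begin{claim}\label{claim:round}
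Without further communication, $u$ can choose $o(u)$ so that it knows $g_i(u)$ exactly
for all $i\in S(u)$.
\end{claim}
\begin{claimproof}
Let $\tilde d$ be the estimate of $d=d_G(u,c_i)$. If $\tilde d>3R$, then $d>2R$ and
$g_i(u)=\infty$ for every offset. Otherwise $\tilde d-d\le3\eps'R=3\gamma/4$, so $d$
lies in the interval $I_i=[\tilde d-3\gamma/4,\ \tilde d]$. This interval contains at
most one multiple of $\gamma$. Hence it meets the grid $o+\delta\mathbb{Z}$ for at most
one offset $o$. There are $m>|S(u)|$ offsets, so the grid of some offset avoids all the
intervals $I_i$. With this offset, $d$ and $\tilde d$ round up to the same grid point.
\end{claimproof}

The \emph{pattern} of $u\in X_i$ at hub $i$ is the tuple $(g_{i'}(u))_{i'\in S_i}$. By
Claim~\ref{claim:round}, $u$ knows its pattern at each of its hubs.

\begin{claim}\label{claim:few}
At each hub there are at most $(\log n/\eps)^{\Oh(h^2)}$ distinct patterns.
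\end{claim}
\begin{claimproof}
Fix a hub $i$ and an offset $o$. Let $Y$ consist of the pairs $(c_{i'},t)$ with
$i'\in S_i$ and $t\in(o+\delta\mathbb{Z})\cap[0,2R]$. Then $|Y|\le k(8L/\eps+1)$. The
pattern of a vertex $u$ with offset $o$ is determined by the set of pairs $(c,t)\in Y$
satisfying $d_G(u,c)\le t$. By Lemma~\ref{lem:patterns}, all offsets together give at
most $m(|Y|+1)^{h-1}$ patterns.
\end{claimproof}

Using Observation~\ref{obs:list}, every vertex of $X_i$ now learns the \emph{table} of
hub $i$. For each pattern occurring at $i$, the table gives the sum of $x_u$ over the
vertices $u\in X_i$ with this pattern. This ends the communication. Since
$1/\eps'=(\log n/\eps)^{\Oh(h)}$, the labels and the tables both have
$(\log n/\eps)^{\Oh(h^2)}$ words, and the total number of rounds is
$D\cdot(\log n/\eps)^{\Oh(h^2)}$.

\subparagraph{Counting each vertex once.}
Define the thresholds
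\[ T_j=R+4\delta\,(L-j+1)\qquad\text{for } j=1,\dots,L. \]
They decrease from $T_1=(1+\eps)R\le2R$ to $T_L=R+4\delta$.

Fix a vertex $v$. We say that a hub $i\in\hubs(v)$ of level $j$ \emph{accepts} a vertex
$u\in V(G)$ if $g_i(u)+g_i(v)\le T_j$. Here $u$ need not lie in $X_i$. Let $U_v$ be the
set of vertices accepted by at least one hub of $v$. Rounding never decreases a
distance, and it adds less than $\delta$ to any distance that is at most $2R-\delta$.
Therefore
\begin{align}
i\text{ accepts }u\quad&\Longrightarrow\quad d_G(u,c_i)+d_G(c_i,v)\le T_j,
\label{eq:sound}\\
d_G(u,c_i)+d_G(c_i,v)\le T_j-2\delta\quad&\Longrightarrow\quad i\text{ accepts }u.
\label{eq:complete}
\end{align}

\begin{claim}\label{claim:sandwich}
It holds that $B_G(v,R)\sub U_v\sub B_G(v,(1+\eps)R)$.
\end{claim}
\begin{claimproof}
The second inclusion follows from~\eqref{eq:sound}. For the first, let $d_G(u,v)\le R$
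and let $i$ be a cluster of the smallest level met by a shortest $(u,v)$-path. Then
$i\in\hubs(v)$ by (H1). Observation~\ref{obs:reroute} gives
$d_G(u,c_i)+d_G(c_i,v)\le R+2\delta\le T_{\lev(i)}-2\delta$, so $i$ accepts $u$
by~\eqref{eq:complete}.
\end{claimproof}

Order $\hubs(v)$ by increasing level, breaking ties by identifiers. The \emph{owner} of
$u\in U_v$ is the first hub that accepts $u$.

\begin{claim}\label{claim:first}
If $i$ is the owner of $u$, then $u\in X_i$.
\end{claim}
\begin{claimproof}
Let $j=\lev(i)$. Let $Q$ be a shortest $(u,c_i)$-path followed by a shortest
$(c_i,v)$-path. By~\eqref{eq:sound}, $|Q|\le T_j\le2R$.

Suppose that $Q$ meets a cluster of level below $j$, and take such a cluster $i'$ of
the smallest level $j'$. By (H1), $Q$ lies in $X_{i'}$, so $i'\in\hubs(v)$.
Observation~\ref{obs:reroute} yields
\[ d_G(u,c_{i'})+d_G(c_{i'},v)\ \le\ T_j+2\delta\ \le\ T_{j'}-2\delta. \]
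By~\eqref{eq:complete}, $i'$ accepts $u$. This is impossible, as $i'$ precedes the
owner.

Hence $Q$ meets $C_i$ and no cluster of a smaller level. By (H1), it lies in $X_i$.
\end{claimproof}

It follows that
\[ \sum_{u\in U_v}x_u\ =\ \sum_{i\in\hubs(v)}\
   \sum_{\substack{u\in X_i\\ i\text{ is the owner of }u}}x_u. \]
Consider $i\in\hubs(v)$ and $u\in X_i$. Whether $i$ is the owner of $u$ depends only on
the values $g_{i'}(u)$ and $g_{i'}(v)$ for those $i'\in\hubs(v)$ that do not come after
$i$. Each such $i'$ belongs to $S_i$, because $\lev(i')\le\lev(i)$ and
$v\in X_{i'}\cap X_i$. So $v$ can decide this from the pattern of $u$ at $i$ and its own
values. Each inner sum is therefore a sum of rows of the table of $i$, and $v$ can
identify these rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ecc}]
Let $\eta=\eps/3$. Define integer radii by $R_0=1$ and
$R_{t+1}=R_t+\max(1,\lfloor\eta R_t\rfloor)$, stopping at the first one that is at least
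$nW$. There are $\Oh(\eta^{-1}\log n)$ of them. For each radius, apply
Theorem~\ref{thm:sums} with accuracy $\eta$ and all $x_u=1$. A vertex $v$ takes the
first $t$ for which its sum equals $n$ and outputs $(1+\eta)R_t$.

Since $U_v=V(G)$ for this radius, we have $\ecc_G(v)\le(1+\eta)R_t$. We also have
$R_t\le(1+\eta)\cdot\ecc_G(v)$. This is clear for $t=0$. For $t>0$, the previous sum was
below $n$, so $\ecc_G(v)\ge R_{t-1}+1$, and the inequality follows from the definition
of $R_t$. The output thus lies between $\ecc_G(v)$ and
$(1+\eta)^2\,\ecc_G(v)\le(1+\eps)\cdot\ecc_G(v)$. The maximum and the minimum of the
outputs approximate the diameter and the radius, and they can be found and broadcast in
$\Oh(D)$ rounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
One breadth-first search gives an integer $D'\in[D,2D]$. For each $R=1,\dots,D'$, apply
Theorem~\ref{thm:sums} with $\eps=1/(D'+1)$ and all $x_u=1$. As $(1+\eps)R<R+1$, we get
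$U_v=B_G(v,R)$, so $v$ learns the sizes of all its balls. The global quantities follow
by aggregation over the whole network.
\end{proof}

\section{Conclusion and Open Problems}

For $\eps\ge1/\poly(\log n)$, a minor-free network can approximate all its
eccentricities in essentially the time of a broadcast. We see three ways in which this
result might be strengthened.

First, our algorithm is randomized, whereas the algorithm of~\cite{Wlo25} is not. The
potential in Claim~\ref{claim:drop} refers to an order that the algorithm never
computes, so the method of conditional expectations does not apply directly. Is there a
deterministic algorithm with $\tOh(D)$ rounds?

Second, the exponent $\Oh(h^2)$ arises because the width of the hub system already has
exponent $\Oh(h)$ before we count patterns. A version of Lemma~\ref{lem:peel} with an
absolute exponent would bring it down to $\Oh(h)$.

Finally, the detours in Observation~\ref{obs:reroute} traverse a cluster in both
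directions. We do not know whether Theorem~\ref{thm:ecc} holds when the edge weights
depend on the direction of travel.

\appendix
\section{Deferred proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
We follow~\cite{MPX13}, allowing for approximate distances. Let $\ell=\Theta(\log n)$ be
a sufficiently large integer and let $\beta=\delta/(\ell+1)$. Each vertex $y$
independently draws an integer $\xi_y\ge0$ with $\Pr[\xi_y\ge a]=2^{-a}$. With high
probability, all $\xi_y$ are smaller than $\ell$.

Attach to each $y$ a pendant vertex $y'$, simulated by $y$, using an edge of weight
$(\ell-\xi_y)\beta$. Apply Theorem~\ref{thm:sssp} with accuracy $1/\ell$ and the pendant
vertices as sources. If the tree rooted at $y'$ contains a vertex of $G$, then it
contains $y$. In that case its vertices in $G$ form a cluster with center $y$. Define
\[ \varphi_y(x)=(\ell-\xi_y)\beta+d_G(x,y),\qquad \varphi(x)=\min_y\varphi_y(x). \]
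We have $\varphi(x)\le\varphi_x(x)\le\ell\beta$. So the forest path from $x$ has length
at most $\varphi(x)+\beta\le\delta$, and we obtain a $\delta$-radius clustering.

If $x$ lies in the cluster with center $y$, then $\varphi_y(x)\le\varphi(x)+\beta$. Both
$\varphi_y$ and $\varphi$ are $1$-Lipschitz. Hence, if this cluster meets
$B_G(v,\beta)$, then
\begin{equation}\label{eq:near}
\varphi_y(v)\le\varphi(v)+3\beta.
\end{equation}

We bound the number of vertices $y$ satisfying~\eqref{eq:near} for a fixed $v$. Sort all
$y$ by $\varphi_y(v)$, breaking ties by identifiers, and let $p<n$. Condition on the set
of the first $p$ vertices, on the identity of the next one, and on its value $\lambda$.
For each $y$ among the first $p$, this conditioning only imposes a lower bound on
$\xi_y$. Since $\xi_y$ is memoryless, it exceeds this bound by at least $4$ with
probability $1/16$, independently for different $y$. In that case
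$\varphi(v)\le\lambda-4\beta$, and at most $p$ vertices satisfy~\eqref{eq:near}. So more
than $p$ vertices satisfy~\eqref{eq:near} with probability at most $(15/16)^p$. By a
union bound, w.h.p.\ every ball of radius $\beta$ meets $\Oh(\log n)$ clusters.

Finally, the vertices of a walk of length at most $\Lambda$ can be covered greedily by
at most $\Lambda/\beta+1=\Oh((\Lambda/\delta)\log n)$ such balls.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:implement}]
For the test, mark each node of $\Gamma'$ independently with probability $1/M$. In
$\rho$ steps, every node learns whether its ball of radius $\rho$ contains a mark. Let
$b=(1-1/M)^{M/4}$; since $M\ge2$, we have $b\in[2^{-1/2},e^{-1/4}]$. A ball of size at
least $M/2$ contains a mark with probability at least $1-b^2$. A ball of size at most
$M/4$ does so with probability at most $1-b$. The gap $b(1-b)$ exceeds $1/6$, so by
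Hoeffding's inequality $\Oh(\log n)$ fresh repetitions distinguish the two cases w.h.p.

For the vote, the active nodes draw random words, which are distinct w.h.p.\ and then
define a uniformly random ranking. Let $\mu_i(y)$ be the first-ranked active node in
$B(y,i)$, if there is one. All values $\mu_0,\dots,\mu_\rho$ are computed in $\rho$
steps, and $u$ votes for $x=\mu_\rho(u)$.

Suppose that $\mu_i(y)=x$ with $i\ge1$, and let $y'$ be in the closed neighborhood of
$y$. Then $B(y',i-1)\sub B(y,i)$. Hence $y'$ is within distance $i-1$ from $x$ if and
only if $\mu_{i-1}(y')=x$. By induction, every token with $y_i=y$ is heading to
$\mu_i(y)$. All these tokens move to the same node, namely the node $y'$ of smallest
identifier in the closed neighborhood of $y$ with $\mu_{i-1}(y')=\mu_i(y)$. The node $y$
finds $y'$ in one step and only needs to forward the number of tokens. After
$\Oh(\rho)$ steps, every node $z$ knows for each $i$ how many tokens have $y_i=z$, and
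so whether it is deleted.
\end{proof}

\end{document}
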